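\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\FE}{\mathscr{E}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Vol}{\operatorname{Vol}}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Murakami's theorem]
{A short proof of Murakami's theorem on the generalized volume conjecture for the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Murakami determined the large $N$ behavior of the $N$-dimensional colored Jones polynomial of the figure-eight knot at $\exp(\xi/N)$, for $\xi$ in a region with $0<\Im\xi<\pi/2$.
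We give a short proof of his theorem.
We write the polynomial as an integral over one explicit closed contour, on which only two points matter.
One gives the reciprocal of the Alexander polynomial, and the other gives the exponential term.
The three cases of the theorem are proved at once, and one of its hypotheses is not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $J_N(K;q)$ denote the colored Jones polynomial of a knot $K\subset S^3$ that comes from the $N$-dimensional irreducible representation of $\mathfrak{sl}(2;\C)$, scaled to take the value $1$ on the unknot.
Its values at roots of unity are expected to detect the simplicial volume $\Vol$ of the complement.

\begin{conj}[Volume conjecture \cite{Kashaev,MM}]
Every knot $K$ satisfies
\[
  \lim_{N\to\infty}\frac{2\pi}{N}\log\bigl|J_N(K;e^{2\pi\I/N})\bigr|=\Vol(S^3\setminus K).
\]
\end{conj}

The generalized volume conjecture asks what happens when $2\pi\I$ is changed to another complex number $\xi$.
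We are concerned with the figure-eight knot $\FE$, whose Alexander polynomial is $\Delta(t)=-t+3-t^{-1}$.
Following \cite{Mu26}, put
\begin{align*}
  \varphi&:=\log\left(\cosh\xi-\frac12+\frac12\sqrt{(2\cosh\xi-3)(2\cosh\xi+1)}\right),\\
  S(\xi)&:=\Li_2(e^{-\xi-\varphi})-\Li_2(e^{-\xi+\varphi})+\xi\varphi,\\
  T(\xi)&:=\frac{2}{\sqrt{(2\cosh\xi-3)(2\cosh\xi+1)}},
\end{align*}
and write $\xi=a+b\I$ and $\varphi=c+d\I$.
The symbols $\log$, $\arg$, $\Li_2$, and all square roots denote principal branches.
The functions $S$ and $T$ express a Chern--Simons invariant and an adjoint Reidemeister torsion of the knot complement \cite[\S~6]{Mu26}.
We also put
\[
  E_N(\xi):=\frac{\sqrt{\pi}}{2\sinh(\xi/2)}\,T(\xi)^{1/2}\left(\frac{N}{\xi}\right)^{1/2}
  \exp\left(\frac{S(\xi)}{\xi}N\right).
\]

Earlier work on $J_N(\FE;e^{\xi/N})$ covers the following parameters, where $\kappa:=\arcosh(3/2)$.
\begin{enumerate}
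\item
$\xi=2\pi\I$, by J.E.~Andersen and S.K.~Hansen \cite{AH}.
H.~Murakami and Y.~Yokota \cite{MY} found the growth rate for nearby $\xi$ off the imaginary axis.
\item
$\xi=u+2n\pi\I$ with $u>0$ and $n$ a positive integer, by Murakami \cite{Mu13,Mu22,Mu23,Mu25}.
For $n=1$ and $u<\kappa$, A.~Hock and S.~Shadrin \cite{HS} obtained an expansion to all orders.
\item
$\cosh a-\cos b<1/2$ and $|b|<\pi/3$, by Murakami \cite{Mu07}.
The limit is $1/\Delta(e^{\xi})$.
\item
$\xi=\kappa$, by K.~Hikami and Murakami \cite{HM}.
The growth is of order $N^{2/3}$.
\item
$\xi$ real and larger than $\kappa$, by Murakami and A.T.~Tran \cite{MT}.
The polynomial is asymptotic to $E_N(\xi)$.
\end{enumerate}

Now consider the regions
\begin{align*}
  \Xi&:=\{\xi\in\C\mid a>0,\ 0<b<\pi/2,\ \cosh a\cos b>1/2\},\\
  \Gamma^{*}&:=\{\xi\in\Xi\mid a\tanh c-b\tan d\ge0\},\\
  \Gamma&:=\{\xi\in\Gamma^{*}\mid\cosh a-\cos b>1/2\}.
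\end{align*}
Let $\Gamma_{+}$, $\Gamma_{0}$, and $\Gamma_{-}$ be the parts of $\Gamma$ on which $\Re\bigl(S(\xi)/\xi\bigr)$ is positive, zero, and negative, respectively.
Murakami recently proved the following.

\begin{thm}[{\cite[Main Theorem]{Mu26}}]\label{thm:Murakami}
As $N\to\infty$, we have
\[
  J_N(\FE;e^{\xi/N})=
  \begin{cases}
    E_N(\xi)\bigl(1+O(N^{-1})\bigr)&\text{if $\xi\in\Gamma_{+}$,}\\[2pt]
    E_N(\xi)+1/\Delta(e^{\xi})+O(N^{-1/2})&\text{if $\xi\in\Gamma_{0}$,}\\[2pt]
    1/\Delta(e^{\xi})+O(N^{-2})&\text{if $\xi\in\Gamma_{-}$.}
  \end{cases}
\]
\end{thm}

We deduce this from a single formula, which is proved in Section~\ref{sec:proof}.

\begin{thm}[Main Theorem]\label{thm:main}
For each $\xi\in\Gamma^{*}$, we have
\[
  J_N(\FE;e^{\xi/N})=\frac{1}{\Delta(e^{\xi})}+O(N^{-2})+E_N(\xi)\bigl(1+O(N^{-1})\bigr)
\]
as $N\to\infty$.
\end{thm}

\begin{rem}
The inequality $\cosh a-\cos b>1/2$ thus plays no role.
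We do use $a\tanh c-b\tan d\ge0$, and we do not address Murakami's expectation that it can be removed as well.
\end{rem}

\begin{rem}
The proof in \cite{Mu26} uses Faddeev's quantum dilogarithm and the Poisson summation formula, and treats the cases $\Re(S(\xi)/\xi)>0$ and $\Re(S(\xi)/\xi)\le0$ separately.
Its path of integration is justified by the convexity of a level curve, which takes a long computer-aided case analysis.
The term $1/\Delta(e^{\xi})$ requires a further argument by Abel summation.

Our proof differs in three ways.
First, we approach the saddle point along the line $\Im(\xi z)=d$, where the required monotonicity can be read off from two signs, so no convexity is needed.
Second, we close the contour with the mirror image of its upper half and let it pass through the origin, where a beta integral gives $1/\Delta(e^{\xi})$.
Third, we interpolate the summands by an infinite product, which the midpoint rule controls along the whole contour.
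\end{rem}

\begin{rem}
Several ingredients come from earlier work.
The potential function $F$, the curve $\chi$, the monotonicity of $\Re F$ along $\chi$ and along the imaginary axis, and the idea of controlling the lower half-plane by a bound on $\Im F'$ are all in \cite{Mu26}; we prove what we need of them.
The conversion of the sum into a contour integral by residues is the method of \cite{AH} and \cite{Mu13}.
A kernel like ours is used in \cite{GGMW} to bring the trivial flat connection into a state integral.
Mellin--Barnes integrals of infinite $q$-products for $\FE$, with $0<q<1$, appear in \cite{KMM}.
Apart from textbook analysis, the only result we quote is formula \eqref{eq:HL}.
\end{rem}

Section~\ref{sec:sum} expresses the summands of $J_N(\FE;e^{\xi/N})$ as values of a holomorphic function.
Section~\ref{sec:curves} constructs the contour, and Section~\ref{sec:residue} turns the sum into an integral over it.
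Section~\ref{sec:proof} computes the contributions of the origin and of the saddle point.
Throughout, $\xi\in\Gamma^{*}$ is fixed, constants may depend on $\xi$ but not on $N$, and $z=x+y\I$ with $x,y$ real.

\section{Summation formula}\label{sec:sum}

In this section we use only the inequalities $0<b<\pi/2$ and $b<a$.
The last one is proved, independently of this section, in Lemma~\ref{lem:curve}.

We start from the formula of K.~Habiro \cite{Habiro} and T.~Le \cite{Le}:
\begin{equation}\label{eq:HL}
  J_N(\FE;q)=\sum_{k=0}^{N-1}\prod_{l=1}^{k}\bigl(q^{N}+q^{-N}-q^{l}-q^{-l}\bigr).
\end{equation}
At $q=e^{\xi/N}$ the $l$-th factor is $g(l/N)$, where
\begin{equation}\label{eq:g}
  g(z):=2\cosh\xi-2\cosh(\xi z)=e^{\xi}\bigl(1-e^{\xi(z-1)}\bigr)\bigl(1-e^{\xi(-z-1)}\bigr).
\end{equation}

The zeros of $1-e^{\xi w}$ are $2n\pi\I/\xi$ ($n\in\Z$), with imaginary parts $2n\pi a/|\xi|^2$.
Since $|\xi|^2<2a^2$, the only zero with $|\Im w|\le\pi/a$ is $w=0$.
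So on the half-strip
\[
  \Pi:=\{w\in\C\mid\Re w<0,\ |\Im w|<\pi/a\}
\]
there is a holomorphic logarithm $L(w)$ of $1-e^{\xi w}$ that tends to $0$ as $\Re w\to-\infty$.
It decays exponentially there, as do its derivatives.
The function $w^2L''(w)=-\xi^2w^2/\bigl(4\sinh^2(\xi w/2)\bigr)$ is continuous on the closure of $\Pi$ and tends to $0$ at infinity.
Hence there is a constant $M$ such that
\begin{equation}\label{eq:L''}
  |L''(w)|\le M/|w|^2\qquad(w\in\Pi).
\end{equation}

Let $D:=\{z\in\C\mid|x|<1,\ |y|<\pi/a\}$.
For $z\in D$ and $s\ge0$, put $h(z,s):=L(z-1-s)-L(-z-1-s)$, and define
\[
  f_N(z):=\xi z+\frac1N\sum_{j=0}^{\infty}h\Bigl(z,\frac{2j+1}{2N}\Bigr),
  \qquad
  F(z):=\xi z+\int_0^{\infty}h(z,s)\,ds.
\]
Both functions are odd and holomorphic in $D$.
The series defines $f_N$ as a holomorphic function on the wider rectangle $|x|<1+1/(2N)$, $|y|<\pi/a$.

\begin{lem}\label{lem:sum}
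With $z_k:=(2k+1)/(2N)$, we have
\[
  2\sinh(\xi/2)\,J_N(\FE;e^{\xi/N})=\sum_{k=0}^{N-1}e^{Nf_N(z_k)}.
\]
\end{lem}
\begin{proof}
At $z=z_k$ the series telescopes:
\[
  Nf_N(z_k)=\Bigl(k+\frac12\Bigr)\xi+\sum_{l=-k}^{k}L\Bigl(\frac lN-1\Bigr).
\]
Pairing $l$ with $-l$ and using \eqref{eq:g}, we get
$e^{Nf_N(z_k)}=e^{\xi/2}(1-e^{-\xi})\prod_{l=1}^{k}g(l/N)$.
Now apply \eqref{eq:HL}.
\end{proof}

\begin{lem}\label{lem:midpoint}
For $z\in D$, we have
\[
  |f_N(z)-F(z)|\le M\min\left\{\frac{2}{N},\ \frac{1}{(1-|x|)N^2}\right\}.
\]
In particular, $F$ extends continuously to $z=1$, and $|f_N(1)-F(1)|\le2M/N$.
\end{lem}
\begin{proof}
Let $\rho(s)$ be the distance from $s$ to $N^{-1}\Z$.
Two integrations by parts on each half of each interval $[j/N,(j+1)/N]$ give the error formula of the midpoint rule:
\[
  F(z)-f_N(z)=\frac12\int_0^{\infty}\rho(s)^2\,\frac{\partial^2h}{\partial s^2}(z,s)\,ds.
\]
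We have $|\pm z-1-s|\ge1-|x|+s$.
So by \eqref{eq:L''} the modulus of the right hand side is at most
\[
  M\int_0^{\infty}\frac{\min\{s,1/N\}^2}{(1-|x|+s)^2}\,ds.
\]
Bounding the denominator below by $s^2$ gives the first estimate, and bounding the numerator by $N^{-2}$ gives the second.
Thus $f_N\to F$ uniformly on $D$.
Since each $f_N$ is continuous at $1$, the last assertion follows.
\end{proof}

\begin{lem}\label{lem:F}
We have $e^{F'(z)}=g(z)$ on $D$.
If $z\in D$ and $|\Re(\xi z)|<a$, then
\begin{equation}\label{eq:Li}
  F(z)=\frac1\xi\Bigl(\Li_2(e^{-\xi-\xi z})-\Li_2(e^{-\xi+\xi z})\Bigr)+\xi z.
\end{equation}
The number $p:=F'(0)$ satisfies $e^{p/2}=2\sinh(\xi/2)$ and $0<\Im p<\pi$.
\end{lem}
\begin{proof}
Differentiating under the integral sign gives $F'(z)=\xi+L(z-1)+L(-z-1)$, so $e^{F'}=g$ by \eqref{eq:g}.

If $w\in\Pi$ and $\Re(\xi w)<0$, then $L(w-s)=-\sum_{n\ge1}e^{n\xi(w-s)}/n$ for all $s\ge0$.
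Hence $\int_0^\infty L(w-s)\,ds=-\Li_2(e^{\xi w})/\xi$, which gives \eqref{eq:Li}.

Finally, $p/2=\xi/2+\log(1-e^{-\xi})$.
Its imaginary part has modulus less than $\pi/4+\pi/2$, and its exponential $2\sinh(\xi/2)$ lies in the open first quadrant.
So $0<\Im p/2<\pi/2$.
\end{proof}

\section{Regions and curves}\label{sec:curves}

\subsection{The curve on which $g$ is real}
Let $Q$ be the open first quadrant, and put $B:=\{Z\in Q\mid\Im Z<\pi/2\}$.
Recall that $\cosh$ maps $B$ biholomorphically onto $Q$, and that $\sinh$ maps $B$ into $Q$.
Since $\xi\in\Xi$, we have $\cosh\xi-t/2\in Q$ for every real $t\le1$.
So we can define $Z(t)=X(t)+Y(t)\I\in B$ and $\zeta(t)$ by
\[
  \cosh Z(t)=\cosh\xi-\frac t2,\qquad\zeta(t):=\frac{Z(t)}{\xi}\qquad(t\le1).
\]
Then $g(\zeta(t))=t$, $Z(0)=\xi$, and $\zeta(0)=1$.

\begin{lem}\label{lem:curve}
The following hold.
\begin{enumerate}
\item $Z(1)=\varphi$, and $1/T(\xi)=\sinh\varphi\in Q$.
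\item $0<c<a$, $b<d<\pi/2$, $bd<ac$, and $b<a$.
\item $\Re\zeta'(t)<0$ and $\Im\zeta'(t)>0$ for $t<1$.
\end{enumerate}
\end{lem}
\begin{proof}
The number $2\sinh Z(1)$ lies in $Q$, and its square is $(2\cosh\xi-1)^2-4=(2\cosh\xi-3)(2\cosh\xi+1)$.
So it is the square root that occurs in the definitions of $\varphi$ and $T(\xi)$.
Since $e^{Z}=\cosh Z+\sinh Z$, this proves (i).

The derivative $Z'=-1/(2\sinh Z)$ lies in the open second quadrant.
Hence $X$ is strictly decreasing and $Y$ is strictly increasing, which gives $c<a$ and $b<d$.
As $\xi\in\Gamma^{*}$, we then have $b^2<bd<b\tan d\le a\tanh c<ac<a^2$.
This proves (ii).

For (iii), note that $\zeta'=-1/(2\xi\sinh Z)$.
We have $\Im(\xi\sinh Z)>0$ because both factors lie in $Q$.
For $t<1$ we have $X>c$ and $Y<d$, so that
\[
  \Re(\xi\sinh Z)=\cosh X\cos Y\,(a\tanh X-b\tan Y)>0.
\]
Thus $\xi\sinh Z\in Q$, and $\zeta'$ lies in the open second quadrant.
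\end{proof}

Put $R:=\{z\in\C\mid|x|<1,\ |y|\le d/a\}$, which is contained in $D$.

\begin{lem}\label{lem:branch}
On $R$ we have $F'(z)=\log g(z)$ and $|\Im F'(z)|<\pi$.
\end{lem}
\begin{proof}
Suppose that $g(z)=t\in(-\infty,0]$ for some $z\in R$.
Then $\cosh(\xi z)=\cosh Z(t)$.
Since $|\Im(\xi z)|\le b+d<\pi$, this forces $z=\pm\zeta(t)$.
But $\Re\zeta(t)\ge\Re\zeta(0)=1$ by Lemma~\ref{lem:curve}~(iii), a contradiction.
So $g$ omits $(-\infty,0]$ on $R$.
By Lemma~\ref{lem:F}, $F'$ and $\log g$ are continuous logarithms of $g$ on $R$ that agree at $0$.
Hence they coincide.
\end{proof}

\subsection{The path $C$}
Put $\sigma:=\zeta(1)=\varphi/\xi$ and $\tau:=d\I/a$.
Let $C$ be the path from $\tau$ to $1$ made of the following two arcs:
\begin{itemize}
\item the line segment $\ell$ from $\tau$ to $\sigma$, given by $z=(u+d\I)/\xi$ with $-bd/a\le u\le c$;
\item the curve $\chi$ from $\sigma$ to $1$, given by $z=\zeta(t)$ with $t$ decreasing from $1$ to $0$.
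\end{itemize}
The direction $1/\xi$ of $\ell$ points down and to the right.
By Lemma~\ref{lem:curve}~(iii), $\chi$ also moves down and to the right.
So along $C$ the coordinate $x$ increases strictly from $0$ to $1$, and $y$ decreases strictly from $d/a$ to $0$.
In particular, $C$ and its complex conjugate $\overline{C}$ lie in $R\cup\{1\}$.
See Figure~\ref{fig:contour}.

\begin{figure}[h]
\begin{tikzpicture}[scale=2.6,>=stealth]
  \draw[gray,->] (-0.25,0)--(1.3,0) node[right,black]{$x$};
  \draw[thick] (0,-0.826)--(0,0.826)--(0.895,0.378)
    ..controls(0.902,0.238)and(0.945,0.104)..(1,0)
    ..controls(0.945,-0.104)and(0.902,-0.238)..(0.895,-0.378)--cycle;
  \draw[thick,->] (0,0.3)--(0,0.42) node[left]{$V$};
  \draw[thick,->] (0.35,0.651)--(0.45,0.601) node[above right]{$\ell$};
  \draw[thick,->] (0.55,-0.551)--(0.45,-0.601) node[below right]{$-\overline{C}$};
  \foreach \k in {0.0625,0.1875,0.3125,0.4375,0.5625,0.6875,0.8125,0.9375}
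    \draw (\k,0) circle (0.012);
  \fill (0,0) circle (0.018) node[below left]{$0$};
  \fill (0.895,0.378) circle (0.018) node[above right]{$\sigma$};
  \node[left] at (0,0.826) {$\tau$};
  \node[left] at (0,-0.826) {$\overline{\tau}$};
  \node[below right] at (1,0) {$1$};
  \node[right] at (0.93,0.19) {$\chi$};
\end{tikzpicture}
\caption{The contour for $\xi=1+0.5\I$. The small circles are the points $z_k$, and $V$ is the segment from $\overline{\tau}$ to $\tau$.}
\label{fig:contour}
\end{figure}

\begin{lem}\label{lem:height}
The following hold.
\begin{enumerate}
\item $\Re F(z)<\Re F(\sigma)$ for $z\in C\setminus\{\sigma\}$.
\item $\Re F(\overline{z})-2\pi y<\Re F(\sigma)$ for $z\in C$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $2\cosh\xi=1+2\cosh\varphi$, on $\ell$ we have
\[
  g=1+2(\cosh c-\cosh u)\cos d+2\I(\sinh c-\sinh u)\sin d.
\]
Because $bd<ac$, we have $|u|<c$ on $\ell\setminus\{\sigma\}$.
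There $\Re g>1$ and $\Im g>0$, so Lemma~\ref{lem:branch} gives
\[
  \frac{d}{du}\Re F\Bigl(\frac{u+d\I}{\xi}\Bigr)
  =\Re\frac{\log g}{\xi}=\frac{a\log|g|+b\arg g}{|\xi|^2}>0.
\]
On $\chi$ we have
\[
  \frac{d}{dt}\Re F\bigl(\zeta(t)\bigr)=\Re\zeta'(t)\cdot\log t>0\qquad(0<t<1).
\]
Since $F$ is continuous on $C$, this proves (i).

For $z=1$, (ii) follows from (i).
For any other $z\in C$ we have $y>0$, and Lemma~\ref{lem:branch} gives
\[
  \Re F(\overline{z})-\Re F(z)=\int_{-y}^{y}\Im F'(x+v\I)\,dv<2\pi y.
\]
Combining this with $\Re F(z)\le\Re F(\sigma)$ proves (ii).
\end{proof}

\section{Residue formula}\label{sec:residue}

Let $V$ be the line segment from $\overline{\tau}$ to $\tau$, and put
\[
  K_N(z):=\frac{Ne^{Nf_N(z)}}{1+e^{2\pi\I Nz}}.
\]
The simple closed curve $V+C-\overline{C}$ runs clockwise and meets the real axis at $0$ and $1$.
The function $f_N$ is holomorphic on and inside it.
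The poles of $K_N$ inside it are $z_0,\dots,z_{N-1}$, with residues $-e^{Nf_N(z_k)}/(2\pi\I)$.
So Lemma~\ref{lem:sum} and the residue theorem give
\begin{equation}\label{eq:residue}
  2\sinh(\xi/2)\,J_N(\FE;e^{\xi/N})=\int_VK_N\,dz+\int_CK_N\,dz-\int_{\overline{C}}K_N\,dz.
\end{equation}

\begin{lem}\label{lem:small}
Let $P$ be either $\overline{C}$, or a closed subarc of $C$ that does not contain $\sigma$.
Then $\int_PK_N\,dz=O\bigl(e^{N(\Re F(\sigma)-\varepsilon)}\bigr)$ for some $\varepsilon>0$.
\end{lem}
\begin{proof}
The path $C$ meets the real axis only at $1$, and does so transversally since $\Im\zeta'(0)>0$.
Hence $y\ge m(1-x)$ on $C$ for some $m>0$.
Let $z\in C$.
If $N(1-x)\le1/4$, then $\Re e^{2\pi\I Nz}\ge0$.
Otherwise $|e^{2\pi\I Nz}|\le e^{-\pi m/2}$.
In both cases
\[
  \bigl|1+e^{2\pi\I Nz}\bigr|\ge1-e^{-\pi m/2}.
\]
We also have $|1+e^{2\pi\I N\overline{z}}|=e^{2\pi Ny}\,|1+e^{2\pi\I Nz}|$.
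By Lemma~\ref{lem:midpoint}, it follows that
\[
  K_N(z)=O\bigl(Ne^{N\Re F(z)}\bigr),\qquad
  K_N(\overline{z})=O\bigl(Ne^{N(\Re F(\overline{z})-2\pi y)}\bigr)
\]
uniformly for $z\in C$.
Lemma~\ref{lem:height} and the compactness of $P$ finish the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Contribution of the origin}

\begin{lem}\label{lem:origin}
We have
\[
  \int_VK_N\,dz=\frac{2\sinh(\xi/2)}{\Delta(e^{\xi})}+O(N^{-2}).
\]
\end{lem}
\begin{proof}
Substitute $z=s\I/N$ and put $\psi_N(s):=Nf_N(s\I/N)$, so that
\[
  \int_VK_N\,dz=\I\int_{-Nd/a}^{Nd/a}\frac{e^{\psi_N(s)}}{1+e^{-2\pi s}}\,ds.
\]
We compare $\psi_N(s)$ with $ps\I$.
By Lemma~\ref{lem:midpoint} and Cauchy's estimate, $f_N'-F'=O(N^{-2})$ on $V$.
Since $f_N$ and $F$ are odd, on $V$ we get $f_N(z)-F(z)=O(|z|N^{-2})$ and $F(z)-pz=O(|z|^3)$.
Hence
\begin{equation}\label{eq:close}
  \psi_N(s)-ps\I=O\bigl((|s|+|s|^3)N^{-2}\bigr)\qquad(|s|\le Nd/a).
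\end{equation}

For $|y|\le d/a$ we have $\Im g(y\I)=2\sinh a\sin b+2\sinh(by)\sin(ay)>0$.
By Lemma~\ref{lem:branch}, there is $\delta>0$ such that $\delta\le\Im F'<\pi$ on $V$.
So each of
\[
  \Re\bigl(NF(s\I/N)\bigr)=-\int_0^s\Im F'(v\I/N)\,dv
  \quad\text{and}\quad
  \Re(ps\I)=-s\Im p
\]
is at most $-\delta s$ when $s\ge0$, and at most $\pi|s|$ when $s\le0$.
With Lemma~\ref{lem:midpoint}, this gives
\begin{equation}\label{eq:decay}
  \frac{e^{\psi_N(s)}}{1+e^{-2\pi s}}=O(e^{-\delta|s|}),\qquad
  \frac{e^{ps\I}}{1+e^{-2\pi s}}=O(e^{-\delta|s|}),
\end{equation}
the first for $|s|\le Nd/a$ and the second for all real $s$.
From \eqref{eq:close}, \eqref{eq:decay}, and the inequality $|e^{\alpha}-e^{\beta}|\le|\alpha-\beta|\max\{|e^{\alpha}|,|e^{\beta}|\}$, we obtain
\[
  \int_VK_N\,dz=\I\int_{-\infty}^{\infty}\frac{e^{ps\I}}{1+e^{-2\pi s}}\,ds+O(N^{-2}).
\]

Put $r:=e^{-2\pi s}$ and $\nu:=p/(2\pi\I)$, so that $0<\Re\nu<1/2$.
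By Euler's beta integral, the main term equals
\[
  \frac{\I}{2\pi}\int_0^{\infty}\frac{r^{\nu-1}}{1+r}\,dr
  =\frac{\I}{2\sin(\pi\nu)}=\frac{e^{p/2}}{1-e^{p}}.
\]
Finally, $e^{p/2}=2\sinh(\xi/2)$ and $1-e^{p}=3-2\cosh\xi=\Delta(e^{\xi})$ by Lemma~\ref{lem:F}.
\end{proof}

\subsection{Contribution of the saddle point}

\begin{lem}\label{lem:saddle}
We have
\[
  \int_CK_N\,dz=2\sinh(\xi/2)\,E_N(\xi)\bigl(1+O(N^{-1})\bigr).
\]
\end{lem}
\begin{proof}
Put $A:=\xi\sinh\varphi$.
Since $g(\sigma)=1$, Lemma~\ref{lem:branch} gives $F'(\sigma)=0$ and $F''(\sigma)=g'(\sigma)=-2A\ne0$.
So there is a holomorphic coordinate $w=\sqrt{A}\,(z-\sigma)+O\bigl((z-\sigma)^2\bigr)$ near $\sigma$ in which
\[
  F=F(\sigma)-w^2.
\]
Fix a small closed disk $U$ about $w=0$ on which $z\in D$ and $y>0$.
By Lemma~\ref{lem:midpoint}, we have
\begin{equation}\label{eq:local}
  K_N=Ne^{NF(\sigma)}e^{-Nw^2}\bigl(1+O(N^{-1})\bigr)
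\end{equation}
uniformly on $U$.

The path $C$ arrives at $\sigma$ in the direction $1/\xi$, and leaves it in the direction $-\zeta'(1)=1/(2A)$.
In the $w$-plane these directions have arguments $\frac12(\arg\sinh\varphi-\arg\xi)$ and $-\frac12(\arg\sinh\varphi+\arg\xi)$.
Both lie in $(-\pi/2,\pi/2)$, because $\xi$ and $\sinh\varphi$ lie in $Q$.
So a short subarc of $C$ around $\sigma$ runs inside $U$ from a point $w_{-}$ to a point $w_{+}$ with $\Re w_{-}<0<\Re w_{+}$.
Lemma~\ref{lem:height}~(i) shows that $\Re(w_{\pm}^2)>0$.

By Cauchy's theorem, we may replace this subarc with the polygonal line through $w_{-}$, $\Re w_{-}$, $\Re w_{+}$, $w_{+}$, which lies in $U$.
On its two vertical sides we have $\Re(w^2)\ge\Re(w_{\pm}^2)>0$.
By \eqref{eq:local} and Lemma~\ref{lem:small}, these sides and the rest of $C$ contribute $O\bigl(e^{N(\Re F(\sigma)-\varepsilon)}\bigr)$ for some $\varepsilon>0$.
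On the real segment we use \eqref{eq:local} and $dz/dw=A^{-1/2}+c_1w+O(w^2)$, where $c_1$ is a constant.
The integral of $we^{-Nw^2}$ over this segment is exponentially small, and that of $(w^2+N^{-1})e^{-Nw^2}$ is $O(N^{-3/2})$.
Therefore
\[
  \int_CK_N\,dz=\sqrt{\pi N}\,A^{-1/2}e^{NF(\sigma)}\bigl(1+O(N^{-1})\bigr).
\]

By Lemma~\ref{lem:curve}~(i), we have $A^{-1/2}=T(\xi)^{1/2}\xi^{-1/2}$.
Since $\Re(\xi\sigma)=c\in(0,a)$, formula \eqref{eq:Li} gives $F(\sigma)=S(\xi)/\xi$.
This proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:Murakami}]
The modulus $|E_N(\xi)|$ is a positive constant times $N^{1/2}e^{N\Re F(\sigma)}$, where $F(\sigma)=S(\xi)/\xi$.
So by Lemma~\ref{lem:small}, the integral over $\overline{C}$ is $O\bigl(N^{-1}|E_N(\xi)|\bigr)$.
Inserting this and Lemmas~\ref{lem:origin} and \ref{lem:saddle} into \eqref{eq:residue}, we obtain Theorem~\ref{thm:main}.

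Now let $\xi\in\Gamma$.
On $\Gamma_{+}$ the term $E_N(\xi)$ grows exponentially, so $1/\Delta(e^{\xi})+O(N^{-2})$ is absorbed by $E_N(\xi)\,O(N^{-1})$.
On $\Gamma_{0}$ we have $E_N(\xi)\,O(N^{-1})=O(N^{-1/2})$.
On $\Gamma_{-}$ the term $E_N(\xi)$ decays exponentially and is absorbed by $O(N^{-2})$.
These are the three formulas of Theorem~\ref{thm:Murakami}.
\end{proof}

\end{document}
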